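\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\floatname{algorithm}{Mechanism}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries Truthful Mechanisms for Kidney Exchange\\ Beyond Two-Way Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider kidney exchange among hospitals that can withhold patient--donor pairs and match them privately. When all exchanges are pairwise, a truthful randomized mechanism of Ashlagi, Fischer, Kash, and Procaccia (2010) obtains half of the maximum number of transplants. Their work left open the case of cycles of length up to $k\ge 3$. We determine the optimal approximation ratio, up to a constant factor, for every such $k$ and any number of hospitals from two upward.

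For $k=3$, the optimal ratio of randomized truthful mechanisms is $\Theta(N)$, where $N$ is the number of pairs, and deterministic ones have no finite ratio. For $k\ge4$, even randomized truthful mechanisms have no finite ratio. Earlier lower bounds were constants for each fixed $k$. The impossibility also survives approximate truthfulness: under any mechanism with a constant ratio, some hospital can gain $\Omega(N)$ transplants by hiding pairs.

The proofs use a condition that resembles gradualness, which Barman and Verma (2021) introduced for fair division. We reduce truthfulness to inequalities on the number of shared exchanges, and compose these inequalities so that every round multiplies the required number of exchanges by roughly $4/3$.
\end{abstract}

\section{Introduction}
A patient who has a willing but incompatible kidney donor can receive a transplant through an exchange. This is a short cycle of patient--donor pairs in which each donor gives to the next patient. Larger pools contain more cycles, so hospitals bring their pairs to a common clearinghouse. A hospital, however, is concerned first with its own patients, and it may serve more of them by keeping some pairs back and matching them internally. Such behavior has been observed in practice \cite{AR14}. As organs cannot be paid for, incentives have to come from the choice of exchanges.

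No truthful mechanism always maximizes the number of transplants. Ashlagi, Fischer, Kash, and Procaccia \cite{AFKP15} therefore asked how well this number can be approximated. For cycles of length two, their randomized \textsc{Mix-and-Match} mechanism is truthful and has ratio $2$ for any number of hospitals. For two hospitals, ratio $2$ can be achieved deterministically \cite{AFKP15}, and ratio $3/2$ with randomization \cite{CFP15}.

Three-way cycles add substantially to the number of transplants \cite{RSU07}, and three is the typical length bound in operating programs \cite{CN26}. Ashlagi et al.\ list the extension to longer cycles among their open problems, and Blum and G\"olz \cite{BG21} later noted that the approach behind \textsc{Mix-and-Match} does not go beyond two-way cycles. To our knowledge, no truthful constant-factor mechanism has been found for any length bound $k\ge3$. The strongest lower bound we know of is due to Ashlagi and Roth \cite{AR14}. They show that individual rationality, which truthfulness implies, can cost a factor of $k-1$, and that it never costs more. This leaves open whether a constant ratio can be achieved truthfully.

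\paragraph{Our Results.}
We answer this question in the negative and identify the optimal ratio up to a constant factor. The table lists the bounds for instances with at most $N$ pairs. Each of our lower bounds needs only two hospitals, and none makes a computational or symmetry assumption.

\begin{center}
\begin{tabular}{c|c|c}
Length bound & Deterministic & Randomized\\ \hline
$k=2$ (see \cite{AFKP15}) & $2$ for two hospitals & at most $2$\\
$k=3$ & $\infty$ (Theorem \ref{thm:det}) & $\Theta(N)$ (Theorems \ref{thm:main} and \ref{thm:upper})\\
$k\ge 4$ & $\infty$ (Theorem \ref{thm:det}) & $\infty$ (Theorem \ref{thm:main})
\end{tabular}
\end{center}

The main result is the randomized lower bound. The instances on which welfare is lost are very simple. For example, consider $t$ disjoint three-way cycles, each with two pairs from the first hospital and one from the second. A truthful mechanism that ignores the names of the pairs executes at most three of these cycles in expectation, however large $t$ is (Corollary \ref{cor:oblivious}).

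We also give a finite and approximate version (Theorem \ref{thm:finite}). Suppose that a mechanism is defined only on instances with at most $N$ pairs, and that hiding can gain a hospital at most $\delta$ transplants. Then its ratio is $\Omega\big((N/(1+\delta))^{1/9}\big)$. In particular, a constant ratio requires $\delta=\Omega(N)$.

One step of the proof resembles an idea of Barman and Verma \cite{BV21} from fair division with matroid-rank valuations. They show that a non-wasteful mechanism is truthful exactly when it is \emph{gradual}, a property that compares only the \emph{sizes} of an agent's bundles under a report and under restrictions of that report. They then obtain an impossibility by confronting one report with several of its restrictions.

Hiding pairs is also a restriction, but their theorem does not apply here. A hospital's utility depends on more than the number of exchanges it shares with others, and a mechanism can lower that utility by choosing poor internal exchanges. We introduce \emph{graded pools}, in which a hospital can repair any such choice using its hidden pairs. On these pools truthfulness again implies conditions on sizes alone (Theorem \ref{thm:gradual}). This lets us iterate one argument. We make two markets compete for the same vertices, so that each hospital prefers a different market and can obtain it by hiding. To keep both hospitals truthful, the mechanism must execute about $4/3$ times as many shared exchanges as before. After enough rounds this is infeasible.

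\paragraph{Additional Related Work.}
The use of two hospitals whose hiding threats cannot both be met goes back to an example of Roth, S\"onmez, and \"Unver, presented in \cite{AFKP15}. Constant lower bounds for pairwise exchange appear in \cite{AFKP15,CFP15}. Also for pairwise exchange, Esfandiari and Kortsarz \cite{EK15} give a deterministic $2$-approximation in which the gain from hiding is logarithmic in the number of hospitals. For longer exchanges, positive results are known in random and semi-random models, under weaker incentive requirements \cite{AR14,TP15,BCH17,BG21}. Blum and G\"olz \cite{BG21} also prove worst-case impossibilities, which concern one chain of unbounded length started by an altruistic donor. Cs\'aji and Nguyen \cite{CN26} study core stability with bounded cycles. If every agent owns a single pair, truthfulness is compatible with optimality for every $k$ \cite{Hat05}, and with ratio $k-1+\varepsilon$ in polynomial time \cite{ES24}.

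\section{Notation and Preliminaries}
\label{sec:prelim}
Fix a number $n\ge2$ of hospitals and a length bound $k\in\{3,4,\dots\}\cup\{\infty\}$. An \emph{instance} is a finite directed graph $G$ without loops, whose vertices (pairs) are partitioned into sets $V_1,\dots,V_n$. Hospital $i$ owns $V_i$. Vertices have names from a countably infinite set, and $|G|$ denotes the number of vertices. In our lower bounds, hospitals $3,\dots,n$ own no vertices.

An \emph{exchange} is a directed cycle with at most $k$ vertices. We write $(v_1,\dots,v_r)$ for the cycle $v_1\to\dots\to v_r\to v_1$. An exchange is \emph{internal} if one hospital owns all its vertices, and \emph{shared} otherwise. An \emph{allocation} $M$ is a set of vertex-disjoint exchanges, and $V(M)$ is the set of vertices that it covers. Write $\opt(G)$ for the maximum of $|V(M)|$ over allocations of $G$. For a function $\omega$ on vertices and a set or cycle $U$, let $\omega(U)=\sum_{v\in U}\omega(v)$.

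\paragraph{Truthful Mechanisms.}
A mechanism $f$ maps each instance to a random allocation of that instance, and may depend on the names of the vertices. Hospital $i$ can hide a set $Z\subseteq V_i$, in which case the mechanism sees the induced subgraph $G-Z$. As in \cite{AFKP15}, a second stage follows, in which the hospital arranges internal exchanges among its hidden and unmatched vertices. Its utility for an allocation $M$, when the true instance is $G$, is thus
\[
u_i^G(M)=|V_i\cap V(M)|+\opt\big(G[V_i\setminus V(M)]\big).
\]

\begin{definition}[Truthfulness]
For $\delta\ge0$, a mechanism $f$ is $\delta$-truthful if, for every instance $G$, hospital $i$, and set $Z\subseteq V_i$,
\[
\E\big[u_i^G(f(G))\big]\ \ge\ \E\big[u_i^G(f(G-Z))\big]-\delta .
\]
It is $\delta$-truthful up to size $N$ if this holds whenever $|G|\le N$. Truthful means $0$-truthful.
\end{definition}

In \cite{AFKP15} the second stage is counted only on the right-hand side, which is a stronger requirement. Our lower bounds therefore apply to that definition as well. The mechanism in Section \ref{sec:upper} satisfies both definitions.

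\paragraph{Approximation Ratio.}
Let $\rho_f(N)$ be the supremum of $\opt(G)/\E|V(f(G))|$ over instances with $|G|\le N$ and $\opt(G)>0$. A zero denominator gives the value $\infty$. Our lower bounds evaluate this quotient only on instances without internal exchanges, so it is immaterial whether second-stage transplants count toward welfare.

\subsection{Graded Pools and Markets}
We next define the instances that drive the randomized lower bound.

\begin{definition}[Graded Pool]
A graded pool is a directed graph $D$, together with grades $\omega:V(D)\to\{-1,0,1\}$ and a set of grade-$1$ vertices called ports, such that \\
($P_1$): \ $\omega(C)=0$ for every exchange $C$ in $D$; \\
($P_2$): \ no arc joins two vertices of grade $1$; and \\
($P_3$): \ if $k\ge4$, no directed path leads from a port to a different port.
\end{definition}

The disjoint union $A\uplus B$ of two graded pools is a graded pool. Grades and ports serve only the analysis, and are not given to the mechanism.

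\paragraph{Markets.}
Fix an integer $t\ge1$ and vertices $h_1,\dots,h_t$ owned by hospital $1$. If $k\ge4$, also fix vertices $h'_1,\dots,h'_t$ owned by hospital $2$. All of these vertices are called \emph{hubs}. A \emph{market} is an instance made of the hubs, a graded pool $X$ owned by hospital $1$, a graded pool $Y$ owned by hospital $2$, and a collection of cycles called \emph{links}. The pools contain no hubs. Each link has the form
\[
(h_j,x,y)\quad\text{if }k=3,\qquad\qquad (h_j,x,y,h'_j)\quad\text{if }k\ge4,
\]
where $x$ is a port of $X$ and $y$ is a port of $Y$. Every port lies on exactly one link, and every hub lies on at least one. The arcs of the market are those of $X$, those of $Y$, and those of the links.

\begin{lemma}
\label{lem:links}
Every exchange in a market is a link or lies inside one of the two pools. An allocation contains at most $t$ links.
\end{lemma}
\begin{proof}
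There is no arc from $Y$ to $X$, so an exchange without hubs lies inside a pool. An exchange through $h'_j$ also contains $h_j$, the only out-neighbor of $h'_j$. Consider, then, an exchange through $h_j$. It first moves to a port $x$ of $X$, along the unique link containing $x$. In order to return, it must leave $X$ from a port $\tilde x$, enter $Y$ at a port $y$, and leave $Y$ from a port $\tilde y$. We have $\tilde x=x$ and $\tilde y=y$, by the length bound if $k=3$ and by ($P_3$) if $k\ge4$. The only arc from a port to a vertex outside its pool is the arc of its link. Hence the exchange is the link containing $x$. The second assertion holds because every link uses one of $h_1,\dots,h_t$.
\end{proof}

For an induced subgraph $G$ of a market, $s(G)$ denotes the expected number of links in $f(G)$, where $f$ is the mechanism under consideration.

\section{From Truthfulness to Gradualness}
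\label{sec:gradual}
This section converts truthfulness into inequalities on the number of links. We enlarge a graded pool $D$ to a pool $D^\lambda$ in which having one more port covered by a link is worth $\lambda$ to the owner. The \emph{admissible} values are $\lambda\in\{0,1\}$ and, when $k=3$, also $\lambda=1/2$. In each case the ports stay the same, old vertices keep their grades, and no arc is added between old vertices. Thus the owner of $D^\lambda$ can report $D$.

\paragraph{The pool $D^1$.}
For each vertex $v$ of $D$ with grade $-1$, add a vertex $\bar v$ of grade $1$ and the cycle $(v,\bar v)$. For each vertex $v$ of $D$ with grade $0$, add vertices $p_v,p'_v$ of grade $0$ and the cycles $(v,p_v,p'_v)$ and $(p_v,p'_v)$. Let $Q$ be the set of all grade-$1$ vertices of $D^1$.

\paragraph{The pool $D^0$.}
Start from $D^1$. For each $v\in Q$, add vertices $a_v,q_v,z_v$ of grades $-1,0,1$, respectively, and the cycles $(v,a_v,q_v)$ and $(a_v,z_v)$.

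\paragraph{The pool $D^{1/2}$, for $k=3$.}
Start from $D^1$ and add $m=\lfloor |Q|/2\rfloor$ disjoint copies of a seven-vertex gadget. The gadget is the union of the three triangles
\[
(a,b,z),\qquad (q,b,b'),\qquad (a',b',z').
\]
The vertices $a,a'$ have grade $-1$, the vertices $b,b',q$ have grade $0$, and $z,z'$ have grade $1$. For each copy and each $v\in Q$, also add the cycles $(a,v)$ and $(a',v)$.

\medskip
Lemma \ref{lem:graded} below verifies that these are graded pools. Let $d_i$ be the number of hubs that hospital $i$ owns on a link. Thus $d_1=1$, while $d_2=0$ if $k=3$ and $d_2=1$ otherwise. Put $\lambda_i=(1-d_i)/2$. This value is admissible and satisfies
\begin{equation}
\label{eq:rates}
d_i+1=2(d_i+\lambda_i).
\end{equation}
So if hospital $i$ owns the pool $A^1\uplus B^{\lambda_i}$, a link through $A$ should be worth twice as much to it as a link through $B$. The next definition says that restricting the pool does not increase the correspondingly weighted number of links, except by an additive term. It is our counterpart of the gradualness conditions of \cite{BV21}.

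\begin{definition}[Gradual Mechanism]
\label{def:gradual}
Consider a market in which hospital $i\in\{1,2\}$ owns the pool $A^1\uplus B^{\lambda_i}$, for graded pools $A$ and $B$. Let $G$ be an induced subgraph that contains this entire pool and all hubs. Let $s_A(G)$ and $s_B(G)$ be the expected numbers of links in $f(G)$ through ports of $A$ and of $B$. Let $G_A$ (respectively, $G_B$) be obtained from $G$ by deleting all vertices of this pool outside $A$ (respectively, $B$).

The mechanism $f$ is $(\theta_1,\theta_2)$-gradual up to size $N$ if, in every such situation with $|G|\le N$, \\
($C_1$): \ $2s_A(G)+s_B(G)\ \ge\ 2s(G_A)-\theta_i$, and \\
($C_2$): \ $2s_A(G)+s_B(G)\ \ge\ s(G_B)-\theta_i$.
\end{definition}

\begin{theorem}
\label{thm:gradual}
A mechanism that is $\delta$-truthful up to size $N$ is $(\theta_1,\theta_2)$-gradual up to size $N$, where $(\theta_1,\theta_2)=(\delta,\,2\delta+1)$ if $k=3$, and $(\theta_1,\theta_2)=(\delta,\delta)$ if $k\ge4$.
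\end{theorem}

We prove the theorem through two lemmas. The first allows the enlargements to be applied repeatedly.

\begin{lemma}
\label{lem:graded}
Let $D$ be a graded pool and let $\lambda$ be admissible. The exchanges of $D^\lambda$ are those of $D$ and the cycles listed in its construction, and $D^\lambda$ is a graded pool. Moreover, $|D^1|\le3|D|$ and $|D^\lambda|\le6|D|$.
\end{lemma}
\begin{proof}
In the constructions of $D^1$ and $D^0$, each added piece meets the preceding graph in a single vertex. Hence every new cycle lies inside one piece, and is one of the two cycles listed for that piece. For the same reason, there is no new path between old vertices. This gives ($P_3$).

For $D^{1/2}$ we have $k=3$, so ($P_3$) is vacuous. The only cycles inside a gadget are its three triangles. Any other new exchange uses an arc between some $v\in Q$ and a vertex $a$ or $a'$ of a gadget, say $a$. The neighbors of $a$ are $b$, $z$, and the vertices of $Q$. None of them is adjacent to $v$, by the construction and by ($P_2$) for $D^1$. So the exchange is not a triangle, and it must be $(a,v)$.

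Every listed cycle has total grade zero, and no new arc joins two vertices of grade $1$. This gives ($P_1$) and ($P_2$) in all three cases.

Finally, let $n_j$ be the number of grade-$j$ vertices of $D$. Then $|D^1|=n_1+3n_0+2n_{-1}\le3|D|$ and $|Q|=n_1+n_{-1}$. Therefore $|D^\lambda|\le|D^1|+\frac72|Q|\le6|D|$.
\end{proof}

In the second lemma, $S$ stands for the set of ports covered by links. It is essential that part (b) holds for \emph{every} allocation of $D-S$, since that allocation will be chosen by the mechanism.

\begin{lemma}
\label{lem:rate}
Let $D$ be a graded pool and let $\lambda$ be admissible. Put $\varepsilon_{1/2}=1/2$ and $\varepsilon_0=\varepsilon_1=0$. There is a number $c=c(D,\lambda)$ such that, for every set $S$ of ports,
\begin{enumerate}
\item[(a)] every allocation of $D^\lambda-S$ leaves at least $c-\lambda|S|$ vertices of $D^\lambda-S$ uncovered;
\item[(b)] every allocation of $D-S$ is contained in an allocation of $D^\lambda-S$ that leaves at most $c-\lambda|S|+\varepsilon_\lambda$ vertices of $D^\lambda-S$ uncovered.
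\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is an application of weak linear-programming duality. Define weights $\eta$ on $D^\lambda$ by setting $\eta=\lambda\omega$ on $D^1$ and, on the remaining vertices,
\[
\begin{array}{lll}
\lambda=0: & \eta(a_v)=-1, & \eta(q_v)=\eta(z_v)=1;\\[2pt]
\lambda=1/2: & \eta(a)=\eta(a')=\eta(b)=\eta(b')=-1/2,\quad & \eta(q)=\eta(z)=\eta(z')=1.
\end{array}
\]
Let $c=\eta(V(D^\lambda))$. With $w=\omega(V(D^1))$, this gives
\[
c(D,1)=w,\qquad c(D,0)=|Q|,\qquad c(D,1/2)=w/2+m .
\]
Each port has weight $\lambda$, and no weight exceeds $1$. Exchanges inside $D^1$ have weight zero by ($P_1$), and the other listed cycles have weight zero by inspection. By Lemma \ref{lem:graded} there are no further exchanges. So the set $U$ left uncovered by an allocation of $D^\lambda-S$ satisfies $|U|\ge\eta(U)=c-\lambda|S|$. This proves (a).

For (b), take an allocation of $D-S$ and first extend it inside $D^1-S$. For each uncovered vertex $v$ of $D$ with grade $-1$, add $(v,\bar v)$. For each vertex $v$ of $D$ with grade $0$, add $(v,p_v,p'_v)$ if $v$ is uncovered, and $(p_v,p'_v)$ otherwise. These cycles contain no ports. Let $R$ be the set of vertices of $D^1-S$ that are still uncovered. All of them have grade $1$, so $R\subseteq Q$. Since the covered vertices have total grade zero,
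\begin{equation}
\label{eq:leftover}
|R|=\omega(R)=w-|S|.
\end{equation}
Note that this number is independent of the allocation we started from.

\medskip\noindent
\emph{Case I: $\lambda=1$.} Equation \eqref{eq:leftover} is the required bound.

\medskip\noindent
\emph{Case II: $\lambda=0$.} For $v\in R$ add $(v,a_v,q_v)$, which leaves $z_v$. For $v\in Q\setminus R$ add $(a_v,z_v)$, which leaves $q_v$. Exactly $|Q|=c$ vertices remain uncovered.

\medskip\noindent
\emph{Case III: $\lambda=1/2$.} Let $r=|R|$, and note that $\lfloor r/2\rfloor\le m$. Assign disjoint two-element subsets of $R$ to $\lfloor r/2\rfloor$ of the gadgets. In a gadget that is assigned $\{v,v'\}$, add $(a,v)$, $(a',v')$, and $(q,b,b')$, which leaves $z$ and $z'$. In every other gadget add $(a,b,z)$ and $(a',b',z')$, which leaves $q$. One vertex of $R$ remains if $r$ is odd. By \eqref{eq:leftover}, the number of uncovered vertices is
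\[
m+\lceil r/2\rceil\ \le\ m+\frac{w-|S|}{2}+\frac12\ =\ c-\frac{|S|}2+\frac12 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradual}]
Take $i$, $A$, $B$, and $G$ as in Definition \ref{def:gradual}. Put
\[
\mu=d_i+\lambda_i,\qquad \kappa=|A^1|-c(A,1)+|B^{\lambda_i}|-c(B,\lambda_i).
\]
For an allocation $M$ of $G$, let $S_A$ and $S_B$ be the sets of ports of $A$ and $B$ that lie on links of $M$. By Lemma \ref{lem:links}, hubs are covered only by links, so exactly $d_i(|S_A|+|S_B|)$ hubs of hospital $i$ are covered. The other exchanges that involve this hospital, including those of the second stage, form an allocation of $A^1-S_A$ and an allocation of $B^{\lambda_i}-S_B$. Lemma \ref{lem:rate}(a) and equation \eqref{eq:rates} give
\begin{equation}
\label{eq:upper}
u_i^G(M)\ \le\ \kappa+(d_i+1)|S_A|+(d_i+\lambda_i)|S_B|\ =\ \kappa+\mu\big(2|S_A|+|S_B|\big).
\end{equation}

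Now suppose that $M$ is an allocation of $G_A$ or of $G_B$. Its exchanges inside the pool of hospital $i$ form an allocation of $A-S_A$ and an allocation of $B-S_B$, one of which is empty. Extend both by Lemma \ref{lem:rate}(b). The added exchanges are internal and disjoint from $M$, so they are available in the second stage. Hence
\begin{equation}
\label{eq:lower}
u_i^G(M)\ \ge\ \kappa+\mu\big(2|S_A|+|S_B|\big)-\varepsilon_{\lambda_i}.
\end{equation}

Hospital $i$ can turn $G$ into $G_A$ or $G_B$ by hiding vertices. Apply \eqref{eq:upper} to $f(G)$, apply \eqref{eq:lower} to $f(G_A)$ and $f(G_B)$, and take expectations. By $\delta$-truthfulness, ($C_1$) and ($C_2$) hold with $\theta_i=(\delta+\varepsilon_{\lambda_i})/\mu$. If $d_i=1$, then $\mu=1$ and $\theta_i=\delta$. If $d_i=0$, then $\mu=1/2$ and $\theta_i=2\delta+1$.
\end{proof}

\section{Impossibility Results}
\label{sec:lower}
We begin with deterministic mechanisms. Here one conflict between the hospitals is enough, and the proof shows the pattern of deviations that we will later iterate.

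\begin{theorem}
\label{thm:det}
For $k\ge3$, every deterministic truthful mechanism $f$ has $\rho_f(5)=\infty$.
\end{theorem}
\begin{proof}
Let hospital $1$ own $\{h,x,x',a\}$ and hospital $2$ own $\{y,y',y''\}$. Let $G$ be the union of the cycles
\[
C=(h,x,y),\qquad C'=(x',y',y''),\qquad (a,x),\qquad (a,x').
\]
It has no other cycles. Suppose that $\rho_f(5)<\infty$. Then, on an instance with at most five vertices and exactly one exchange, $f$ selects that exchange.

If hospital $1$ hides $x'$ and $a$, the mechanism selects $C$, and the hospital adds $(a,x')$. So truthfulness requires $u_1^G(f(G))=4$.

Next regard $G-y$ as the true instance. By reporting only $x'$, hospital $1$ obtains $C'$ and then adds $(a,x)$, for utility $3$. Without $C'$ its utility is at most $2$. Hence $C'\in f(G-y)$. Since hospital $2$ can hide $y$ in $G$, we get $u_2^G(f(G))\ge2$, which forces $C'\in f(G)$.

For hospital $1$ to have utility $4$, the vertex $h$ must be covered, so $C\in f(G)$ as well. But then both neighbors of $a$ are taken and $a$ stays uncovered, a contradiction.
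\end{proof}

A randomized mechanism can survive one conflict by selecting each exchange with a small probability. Our main theorem shows that it cannot survive repeated conflicts.

\begin{theorem}
\label{thm:main}
Let $f$ be a truthful randomized mechanism.
\begin{enumerate}
\item If $k=3$, then $\rho_f(N)\ge\frac13\lfloor N/3\rfloor$ for every $N\ge3$.
\item If $k\ge4$, then $\rho_f(4)=\infty$.
\end{enumerate}
\end{theorem}

The proof rests on a way of composing markets. Let $G'$ and $G''$ be markets that have the same hubs and are otherwise disjoint, with pools $X',Y'$ and $X'',Y''$, respectively. Their \emph{composition} $G'\oplus G''$ has the same hubs, all links of $G'$ and $G''$, and the pools
\[
X=(X')^1\uplus(X'')^{\lambda_1},\qquad\qquad Y=(Y'')^1\uplus(Y')^{\lambda_2}.
\]
All added vertices receive fresh names. By Lemma \ref{lem:graded}, the composition is a market, and it contains $G'$ and $G''$ as induced subgraphs. Hospital $1$ favors the links of $G'$, whereas hospital $2$ favors those of $G''$.

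\begin{lemma}
\label{lem:amplify}
Let $G=G'\oplus G''$, let $f$ be $(\theta_1,\theta_2)$-gradual up to size $|G|$, and put $\theta=\theta_1+\theta_2$. Then
\[
s(G)\ \ge\ \tfrac23\big(s(G')+s(G'')\big)-\theta .
\]
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ be the expected numbers of links of $G'$ and of $G''$ in $f(G)$, so that $s(G)=\alpha+\beta$. Let $H$ be obtained from $G$ by restricting the pool of hospital $1$ to $X'$. Condition ($C_1$) for hospital $1$ in $G$ gives
\[
2\alpha+\beta\ \ge\ 2s(H)-\theta_1 .
\]
The instance $H$ still contains all hubs and the entire pool of hospital $2$. We may therefore apply ($C_2$) to hospital $2$ in $H$, with $A=Y''$ and $B=Y'$. The only links in $H$ are those of $G'$, so $s_A(H)=0$ and $s_B(H)=s(H)$. Also, $H_B=G'$. Thus $s(H)\ge s(G')-\theta_2$, and
\begin{equation}
\label{eq:first}
2\alpha+\beta\ \ge\ 2s(G')-2\theta_2-\theta_1 .
\end{equation}
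In the same way, restrict the pool of hospital $2$ to $Y''$ using ($C_1$), and then the pool of hospital $1$ to $X''$ using ($C_2$). This yields
\begin{equation}
\label{eq:second}
\alpha+2\beta\ \ge\ 2s(G'')-2\theta_1-\theta_2 .
\end{equation}
Add \eqref{eq:first} and \eqref{eq:second}, and divide by three.
\end{proof}

A market has \emph{level $0$} if it is the union of $t$ vertex-disjoint links. Each of its pools then consists of $t$ ports and has no arcs. A market has \emph{level $\ell+1$} if it is the composition of two markets of level $\ell$. Markets of every level exist, since we can compose a market with a copy whose pools have been renamed. By Lemma \ref{lem:graded} and induction, each pool of a level-$\ell$ market has at most $t\cdot 9^\ell$ vertices. The whole market therefore has at most $4t\cdot9^\ell$ vertices.

For a $\delta$-truthful mechanism, Theorem \ref{thm:gradual} gives
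\begin{equation}
\label{eq:theta}
\theta=1+3\delta\quad\text{if }k=3,\qquad\qquad\theta=2\delta\quad\text{if }k\ge4 .
\end{equation}

\begin{lemma}
\label{lem:iterate}
Let $f$ be $\delta$-truthful up to size $4t\cdot9^L$, and suppose that $s(G)\ge\gamma$ for every market $G$ of level $0$. With $\theta$ as in \eqref{eq:theta},
\[
(4/3)^L(\gamma-3\theta)\ \le\ t .
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:amplify} can be rewritten as
\[
s(G'\oplus G'')-3\theta\ \ge\ \tfrac23\big(s(G')-3\theta\big)+\tfrac23\big(s(G'')-3\theta\big).
\]
By induction on $\ell\le L$, every level-$\ell$ market $G$ satisfies $s(G)-3\theta\ge(4/3)^\ell(\gamma-3\theta)$. On the other hand, $s(G)\le t$ by Lemma \ref{lem:links}, and $\theta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t$, and let $\gamma$ be the infimum of $s(G)$ over markets of level $0$. Lemma \ref{lem:iterate} applies with $\delta=0$ and every $L$. Consequently $\gamma\le3\theta$, that is,
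\begin{equation}
\label{eq:gamma}
\gamma\le3\quad\text{if }k=3,\qquad\qquad\gamma=0\quad\text{if }k\ge4 .
\end{equation}
A level-$0$ market $G$ consists of $t$ disjoint cycles of equal length, so $\opt(G)/\E|V(f(G))|=t/s(G)$. It has $3t$ vertices if $k=3$, and $4t$ vertices otherwise. Take $t=\lfloor N/3\rfloor$ in the first case and $t=1$ in the second.
\end{proof}

Following the terminology of \cite{BV21}, call a mechanism \emph{index-oblivious} if renaming the vertices, while keeping their owners, does not change the expected utility of any hospital. In a level-$0$ market, the expected utility of hospital $1$ is $2s(G)$. For such a mechanism, $s(G)$ is therefore the same for all level-$0$ markets with a given $t$, and \eqref{eq:gamma} takes the following form.

\begin{corollary}
\label{cor:oblivious}
Let $f$ be truthful and index-oblivious, and let $G$ consist of $t$ disjoint links. If $k=3$, then $f(G)$ contains at most three exchanges in expectation. If $k\ge4$, then $f(G)$ is empty with probability one.
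\end{corollary}

Theorem \ref{thm:main} uses truthfulness on instances larger than those on which welfare is measured. A polynomial bound persists when both requirements are confined to the same size, even if truthfulness is only approximate. We do not claim that the exponent is optimal.

\begin{theorem}
\label{thm:finite}
Let $k\ge3$ and $N\ge2$. Every randomized mechanism $f$ that is $\delta$-truthful up to size $N$ satisfies
\[
\rho_f(N)\ \ge\ \frac14\left(\frac{N}{1+3\delta}\right)^{1/9}.
\]
\end{theorem}
\begin{proof}
We may assume that $\rho=\rho_f(N)$ is finite. Note that $\rho\ge1$, and that $\theta\le1+3\delta$ by \eqref{eq:theta}. Choose $t=\lceil6\rho(1+3\delta)\rceil\le7\rho(1+3\delta)$, and let $L$ be the least integer with $(4/3)^L>2\rho$.

Suppose that $4t\cdot9^L\le N$. Then every level-$0$ market has at most $N$ vertices, so we may take $\gamma=t/\rho$ in Lemma \ref{lem:iterate}. The choice of $t$ gives $\gamma-3\theta\ge t/(2\rho)$. The lemma then yields $(4/3)^L\le2\rho$, a contradiction.

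Hence $N<4t\cdot9^L$. Since $9<(4/3)^8$ and $(4/3)^{L-1}\le2\rho$, we have $9^L\le9(2\rho)^8$. It follows that
\[
N\ <\ 28\rho(1+3\delta)\cdot9(2\rho)^8\ <\ (1+3\delta)(4\rho)^9 . \qedhere
\]
\end{proof}

\section{A Matching Upper Bound for Three-Way Exchanges}
\label{sec:upper}
This section shows that the first part of Theorem \ref{thm:main} is tight up to a constant factor, for any number of hospitals. Let $k=3$. The \emph{gain} of hospital $i$ from a shared exchange $C$ is the integer
\[
g_i(C)=|V_i\cap C|+\opt\big(G[V_i\setminus C]\big)-\opt\big(G[V_i]\big).
\]
It is at most $|V_i\cap C|$, and it is unaffected when another hospital hides vertices outside $C$.

The mechanism below selects at most one shared exchange. Its first step borrows the random bipartition of the hospitals from \textsc{Mix-and-Match} \cite{AFKP15}. It computes internal optima exactly, and we make no claim about its running time. Fix in advance a total order on all cycles over the set of names.

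\begin{algorithm}[H]
\caption{Single Shared Exchange}
\label{mech:single}
\textbf{Input:} The reported instance $G$.\\
\textbf{Output:} An allocation of $G$ with at most one shared exchange.
\begin{algorithmic}[1]
\STATE Independently make each hospital a \emph{leader} or a \emph{follower}, with probability $1/2$ each.
\STATE Call a shared exchange \emph{eligible} if it meets at most one leader and has at most one vertex from each follower. Call an eligible exchange $C$ a \emph{candidate} if $g_i(C)\ge1$ for every hospital $i$ that it meets.
\STATE Sort the candidates by the index of their leader, with leaderless candidates last. Sort those with the same leader by decreasing gain of that leader. Break all remaining ties by the fixed order.
\STATE Select the first candidate, if there is one. For each hospital, add an optimal internal allocation of its remaining vertices, and return the result.
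\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:upper}
For $k=3$, Mechanism \ref{mech:single} is truthful for every outcome of its coin tosses, and its ratio on instances with at most $N$ vertices is at most $2N$.
\end{theorem}
\begin{proof}
Fix the coin tosses, an instance $G$, and a hospital $i$. All gains below refer to the true instance $G$. Under truthful reporting, the mechanism covers exactly $\opt(G[V_i])+g$ vertices of hospital $i$ and leaves nothing for the second stage. Here $g=g_i(C)\ge1$ if a candidate $C$ that meets $i$ is selected, and $g=0$ otherwise.

Suppose that hiding $Z\subseteq V_i$ is profitable. An outcome in which no shared exchange meets $i$ gives that hospital utility at most $\opt(G[V_i])$. So the mechanism selects on $G-Z$ a shared exchange $C'$ that meets $i$. The resulting utility is at most $\opt(G[V_i])+g_i(C')$, whence $g_i(C')>g\ge0$. The gains of the other hospitals are the same in $G$ and in $G-Z$. Thus $C'$ is a candidate in $G$ as well, and the mechanism selects on $G$ some candidate $C\ne C'$ that precedes it.

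\medskip\noindent
\emph{Case I: $C$ does not meet $i$.} Then $C$ is also a candidate in $G-Z$. The comparison between $C$ and $C'$ uses a gain only if they have a common leader, and that leader cannot be $i$. So $C$ still precedes $C'$ in $G-Z$, which contradicts the selection of $C'$.

\medskip\noindent
\emph{Case II: $C$ meets $i$.} Then $g_i(C')>g_i(C)\ge1$, so $C'$ has two vertices of hospital $i$. By eligibility, $i$ is a leader, and hence it is the leader of both exchanges. But then $C'$ precedes $C$ in $G$, again a contradiction.

\medskip
It remains to bound the ratio. Let $\opt(G)>0$. If $G$ has an internal exchange, the output is never empty. Otherwise $g_i(C)=|V_i\cap C|$ for every exchange $C$, and every eligible exchange is a candidate. Fix one exchange $C$. If it has two vertices from one hospital and one from another, it is eligible with probability $1/4$. If its vertices belong to distinct hospitals, it is eligible whenever at most one of them is a leader, which has probability at least $1/2$.

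In all cases the output covers at least two vertices with probability at least $1/4$. The expected number of covered vertices is therefore at least $1/2$, while $\opt(G)\le N$.
\end{proof}

\end{document}
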